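\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[Stable densities are HCM: an elementary proof]{An elementary proof that
$\alpha$-stable densities are hyperbolically completely monotone for
$\alpha\in\,]0,1/2]$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof, starting from the definition, that the positive
$\alpha$-stable density is hyperbolically completely monotone for every
$\alpha\in\,]0,1/2]$. It rests on a change of variables and the law of large
numbers, and uses neither complex analysis nor generalized gamma convolutions.
\end{abstract}
\maketitle

\section{Introduction}
Hyperbolic complete monotonicity (HCM) is a condition on a probability density,
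due to L. Bondesson \cite{bond}, which ensures that the law is a generalized
gamma convolution, hence infinitely divisible. Bondesson observed that the
density $g_\alpha$ of the positive $\alpha$-stable law satisfies it for
$\alpha=1/2,1/3,1/4,\dots$, and conjectured that it does whenever
$\alpha\leq 1/2$.

S. Fourati \cite{four1} obtained the range $]0,1/4]\cup[1/3,1/2]$ by analytic
continuation and saddle point estimates. The whole conjecture was then settled
by P. Bosch and T. Simon \cite{BS}. They expand stable and gamma variables as
infinite products of beta variables. To these expansions they apply several
results of \cite{bond}, together with Bondesson's later theorem \cite{bond2}
that a product of independent generalized gamma convolutions is again one.
Another proof, by Fourati \cite{four2}, depends on the same theorem.

Here we prove that $g_\alpha$ is HCM for all $\alpha\in\,]0,1/2]$ without that
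theorem, and without assuming any result on HCM functions. The density
$g_\alpha$ is a fixed point of the operator
\begin{equation}\label{T}
Tf(x)=\frac{\kappa}{x}\int_0^x(x-y)^{-\alpha}f(y)\,dy,
\qquad \kappa=\frac{\alpha}{\Gamma(1-\alpha)},
\end{equation}
and we iterate $T$ from the explicit density $g_{1/2}$. A change of variables
shows that the iterates remain HCM, provided that $2\alpha-1\leq0$. Their
Laplace transforms are explicit, and the law of large numbers shows that the
rescaled iterates converge to $g_\alpha$.

The change of variables is carried out in section 2. Section 3 lists the
classical facts that we need. The iterates are studied in section 4 and their
limit is found in section 5. The theorem follows in section 6. All integrands
below are nonnegative, so that Tonelli's theorem justifies every exchange of
integrals.

\section{A class of hyperbolically completely monotone functions}
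A function $H\geq0$ on $]0,+\infty[$ is HCM when, for each fixed $u>0$, the
product $H(uv)H(u/v)$ is completely monotone in the variable
$w=v+v^{-1}\in\,]2,+\infty[$.

Let $\mathcal D$ be the set of functions $h:\,]0,+\infty[\,\to[0,+\infty[$ for
which there is a positive measure $\mu$ on $[0,+\infty[^2$ such that
\begin{equation}\label{D}
h(x)h(y)=\int e^{-a(x+y)-bxy}\,\mu(da,db)\qquad\text{for all }x,y>0.
\end{equation}
Such a measure is $\sigma$-finite, because the integral is finite. Taking
$x=uv$, $y=u/v$ shows that $h$ is HCM, and taking $x=y$ shows that $h$ is
nonincreasing. The set $\mathcal D$ is stable under multiplication by positive
constants, and it contains $e^{-ax}$ for $a\geq0$.

\begin{lemma}\label{closure}
Let $h\in\mathcal D$.\par
(i) For $\gamma\geq0$, the function $x^{-\gamma}h(x)$ belongs to
$\mathcal D$.\par
(ii) For $\alpha\in\,]0,1[$, the function
$k(x)=\int_0^\infty h(x+s)s^{-\alpha}\,ds$ belongs to $\mathcal D$, provided
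that it is finite for all $x>0$.
\end{lemma}

{\sl Proof.} (i) For $\gamma>0$, multiply (\ref{D}) by
$(xy)^{-\gamma}=\Gamma(\gamma)^{-1}\int_0^\infty e^{-txy}t^{\gamma-1}dt$. This
gives a positive mixture of the functions $e^{-a(x+y)-(b+t)xy}$.

(ii) The measure $\mu$ has no atom at $(0,0)$, for otherwise $h$ would be
bounded away from $0$ and $k$ would be infinite. Put $Q=a(x+y)+bxy$. Applying
(\ref{D}) at the points $x+s$ and $y+t$ gives
$$k(x)k(y)=\int\mu(da,db)\int_0^\infty\!\!\int_0^\infty
e^{-Q-(a+by)s-(a+bx)t-bst}\,\frac{ds\,dt}{(st)^{\alpha}}.$$
Substitute $s=\sigma/(a+by)$ and $t=(a+by)\tau$, so that $st=\sigma\tau$ and
$ds\,dt=d\sigma\,d\tau$. Since $(a+bx)(a+by)=a^2+bQ$, we obtain
$$k(x)k(y)=\int\mu(da,db)\int_0^\infty\!\!\int_0^\infty
e^{-(1+b\tau)Q}\;e^{-\sigma-a^2\tau-b\sigma\tau}\,
\frac{d\sigma\,d\tau}{(\sigma\tau)^{\alpha}}.$$
The variables $x,y$ now occur only in the first exponential, which is
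$e^{-a'(x+y)-b'xy}$ with $(a',b')=(1+b\tau)(a,b)$. Thus $k$ has a
representation (\ref{D}). \qed

\begin{remark}
Closure properties of this kind for HCM functions, and the device of a
substitution preserving $st$, go back to Bondesson \cite[Chapter 5]{bond}.
Formula (\ref{D}) also appears in T. Kloster's work \cite[Section 3]{klos}, for
Laplace transforms of generalized gamma convolutions.
\end{remark}

\section{Stable densities and Laplace transforms}
For $\alpha\in\,]0,1[$, the probability density $g_\alpha$ on $]0,+\infty[$ is
defined by
$$\int_0^\infty e^{-\lambda x}g_\alpha(x)\,dx=e^{-\lambda^\alpha},
\qquad\lambda\geq0.$$
We only need to know (see \cite{zol}) that it is continuous and that
$$g_{1/2}(x)=(4\pi)^{-1/2}x^{-3/2}e^{-1/(4x)}.$$

We also use two textbook results. If the Laplace transforms of a sequence of
probability laws on $[0,+\infty[$ converge pointwise to that of a probability
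law, then the laws converge weakly to it \cite[XIII.1]{fel}. A finite pointwise
limit of completely monotone functions on an open half-line is completely
monotone \cite[Chapter 1]{SSV}.

\section{The functions $f_n$ and $h_n$}
From now on $\alpha\in\,]0,1/2]$ is fixed. With $T$ as in (\ref{T}), put
$$f_0=g_{1/2},\qquad f_{n+1}=Tf_n,\qquad h_n(x)=x^{\alpha-2}f_n(1/x).$$

\begin{prop}\label{hn}
For every $n\geq0$, the function $h_n$ belongs to $\mathcal D$.
\end{prop}

{\sl Proof.} The substitution $y=1/z$ in (\ref{T}) gives
$$f_{n+1}(1/x)=\kappa x^{1+\alpha}\int_x^\infty
(z-x)^{-\alpha}z^{\alpha-2}f_n(1/z)\,dz.$$
Therefore
$$h_0(x)=(4\pi)^{-1/2}x^{\alpha-1/2}e^{-x/4},\qquad
h_{n+1}(x)=\kappa\,x^{2\alpha-1}\int_0^\infty h_n(x+s)s^{-\alpha}\,ds.$$
The exponents $\alpha-1/2$ and $2\alpha-1$ are nonpositive; this is the only
use of the assumption $\alpha\leq1/2$. By induction
$h_n(x)\leq C_n\,x^{(n+1/2)(2\alpha-1)}e^{-x/4}$ for some constant $C_n$, so
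all the integrals are finite. Lemma \ref{closure} now shows that
$h_0\in\mathcal D$, and that $h_n\in\mathcal D$ implies
$h_{n+1}\in\mathcal D$. \qed

\section{Behaviour as $n\to\infty$}
\begin{prop}\label{limit}
For $n\geq2$ the mass $m_n=\int_0^\infty f_n(x)\,dx$ is positive and finite.
With $c_n=(2\alpha n)^2n^{-1/\alpha}$, the probability densities
$$p_n(x)=\frac{f_n(x/c_n)}{c_nm_n}$$
converge weakly to $g_\alpha$.
\end{prop}

{\sl Proof.} Let $\varphi_n$ be the Laplace transform of $f_n$. The function
$xf_{n+1}(x)$ is the convolution of $f_n$ with $\kappa x^{-\alpha}$, so its
Laplace transform at $u>0$ is $\alpha u^{\alpha-1}\varphi_n(u)$. Integrating in
$u$ gives
\begin{equation}\label{tail}
\varphi_{n+1}(\lambda)=\int_\lambda^\infty\varphi_n(u)\,\alpha u^{\alpha-1}du,
\qquad\lambda\geq0.
\end{equation}
In the variable $u^\alpha$ this is ordinary integration. Since
$\varphi_0(u)=e^{-\sqrt u}$, the formula for an $n$-fold integral and the
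substitution $u=t^2$ yield
\begin{align*}
\varphi_n(\lambda)&=\frac1{(n-1)!}\int_\lambda^\infty
(u^\alpha-\lambda^\alpha)^{n-1}e^{-\sqrt u}\,\alpha u^{\alpha-1}du\\
&=\frac{2\alpha}{(n-1)!}\int_0^\infty
\Bigl(1-\frac{\lambda^\alpha}{t^{2\alpha}}\Bigr)_+^{n-1}
t^{2\alpha n-1}e^{-t}\,dt,
\end{align*}
where $r_+=\max(r,0)$. In particular
$m_n=\varphi_n(0)=2\alpha\Gamma(2\alpha n)/(n-1)!$.

Let $S_n$ be the $n$-th partial sum of a sequence of independent gamma
variables of shape $2\alpha$ and scale $1$. Its density is
$t^{2\alpha n-1}e^{-t}/\Gamma(2\alpha n)$, so the Laplace transform of $p_n$ is
$$\frac{\varphi_n(c_n\lambda)}{m_n}=
{\bf E}\left[\left(1-\frac{\lambda^\alpha}{n}
\Bigl(\frac{2\alpha n}{S_n}\Bigr)^{2\alpha}\right)_+^{n-1}\right].$$
By the law of large numbers, $S_n/(2\alpha n)\to1$ almost surely. The variable
under the expectation lies in $[0,1]$ and tends almost surely to
$e^{-\lambda^\alpha}$. Hence so does its expectation, and the weak convergence
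follows. \qed

\section{The HCM property of $g_\alpha$}
\begin{theorem}
For every $\alpha\in\,]0,1/2]$, and in particular for
$\alpha\in\,]0,1/4]\cup[1/3,1/2]$, the density $g_\alpha$ is HCM.
\end{theorem}

{\sl Proof.} Put $q(x)=x^{2-\alpha}g_\alpha(x)$ and
$$q_n(x)=x^{2-\alpha}p_n(x)=K_n\,h_n(c_n/x),\qquad K_n=c_n^{1-\alpha}/m_n.$$
By Proposition \ref{hn}, $h_n$ is nonincreasing, so $q_n$ is nondecreasing.
Thus, for $0<\varepsilon<x$,
$$\frac1\varepsilon\int_{x-\varepsilon}^xq_n(y)\,dy\leq q_n(x)\leq
\frac1\varepsilon\int_x^{x+\varepsilon}q_n(y)\,dy.$$
By Proposition \ref{limit}, and because the limit law has no atoms, the two
bounds converge to the corresponding averages of $q$. As $q$ is continuous,
letting $\varepsilon\to0$ shows that $q_n(x)\to q(x)$ for every $x>0$.

Let $\mu_n$ represent $h_n$ as in (\ref{D}). For $u,v>0$ and $w=v+v^{-1}$ we
get
$$g_\alpha(uv)g_\alpha(u/v)=\lim_{n\to\infty}u^{2\alpha-4}K_n^2
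\int\exp\Bigl(-\frac{ac_n}{u}\,w-\frac{bc_n^2}{u^2}\Bigr)\,\mu_n(da,db).$$
For fixed $u$ this is a finite pointwise limit of completely monotone functions
of $w$, hence it is completely monotone. \qed

\begin{remark}
The equation $Tg_\alpha=g_\alpha$, which suggests the iteration, is the stable
case of Steutel's equation for infinitely divisible densities
\cite[Chapter III]{SH}. Limits of rescaled iterated tail integrals such as
(\ref{tail}) were studied by W. Harkness and R. Shantaram \cite{HS}.

The closest earlier proof is that of \cite{BS}, which also proceeds by
approximation. Indeed $f_n/m_n$ is the density of the reciprocal of a product of
one gamma variable and $n$ beta variables, all independent, and the latter are
the first $n$ beta factors of \cite[Lemma 2]{BS}. The argument above does not
use this factorization. The product theorem of \cite{bond2} is replaced by
Lemma \ref{closure}, and the infinite products by (\ref{tail}).
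\end{remark}

\begin{remark}
The range of $\alpha$ cannot be enlarged, since $g_\alpha$ is not HCM for
$\alpha>1/2$ (see \cite{BS}). Whether the auxiliary function
$x^{-1/\alpha}g_\alpha(x^{-(1-\alpha)/\alpha})$ of \cite{four1} is HCM is a
different question, which we do not treat. By \cite{four1,four2}, it is so
exactly when $\alpha\in[1/3,1/2]$.
\end{remark}

\end{document}
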